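# Twist-3 Leptoproduction of the ρ-meson on a Target of Arbitrary Thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive all helicity amplitudes of hard ρ-meson leptoproduction up to twist 3, including the three-parton distribution amplitude, without the shockwave approximation. The result is at tree level. It is exact in the ratio of the target length to the coherence length, and in the strength of any $x^-$-independent gluon field. For a Gaussian target we show that the amplitudes depend only on the dipole absorption rate, at finite $N_c$. We prove that they have no end-point singularities, to all orders in multiple scattering. The single scattering term reproduces the known twist-3 impact factor. In the harmonic approximation we solve the two- and three-parton evolution in closed form, and find that $T_{11}/T_{00}$ acquires a phase which the shockwave approximation misses.

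## 1 Helicity amplitudes of the hard leptoproduction of the ρ-meson at finite coherence length: a light-front approach

We consider the helicity amplitudes $T_{\lambda_\rho\lambda_\gamma}$ of

$$\gamma^*(q,\lambda_\gamma)\,A\to\rho(p_\rho,\lambda_\rho)\,A ,\qquad q^2=-Q^2 .$$

The twist-2 impact factor was obtained in [1]. The forward twist-3 impact factor was computed in [2], compared with HERA data in [3] and put in dipole form in [4]; see [5] for a summary. Boussarie, Fucilla, Szymanowski and Wallon [6] extended it to any momentum transfer and to multiple scattering, and predictions for lead were given in [7].

These works treat the target as infinitely thin. This requires its length $L$ to be small compared with the coherence length $l_c=2\nu/Q^2$, where $\nu$ is the photon energy. For lead at $x_{Bj}=10^{-2}$, however, $L/l_c=x_{Bj}m_NL\simeq0.6$.

A finite $l_c$ has been treated with Green functions and model $q\bar q$ wave functions [8]. Such wave functions were also used for the first sub-eikonal correction to the spin asymmetry [9], and finite-width effects are known for dijets [10]. These calculations do not contain the $q\bar qg$ distribution amplitude (DA), which enters $T_{11}$ at the same power as the $q\bar q$ term. To our knowledge the complete twist-3 amplitude has not been obtained beyond the shockwave limit. We derive it here to all orders in $L/l_c$.

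**Framework.** The target is a classical gluon field $(A^-,\mathbf A)$ in the gauge $A^+=0$, with arbitrary dependence on $x^+$ and on the transverse position, and no dependence on $x^-$. Its sources are external, and as usual only their minus component responds to the projectile. Quarks are massless and loops are neglected. We take $\mathbf q=0$ and $\mathbf p_\rho=\boldsymbol\Delta$, and use the backward time

$$\tau=-x^+/(2q^+).$$

The field vanishes outside $0<\tau<\ell=L/2\nu$, so that $Q^2\ell=L/l_c$. For a transverse vector $\mathbf a$ we write $a=a^1+ia^2$ and $a^*=a^1-ia^2$. For momentum fractions, $\bar y=1-y$.

Let $\chi$ be the good component of the right-handed quark field and $a^\mu$ the quantum gluon field. Set $p^+=i\partial_-$, $\boldsymbol\pi=-i\nabla+g\mathbf A$ and $\boldsymbol\Pi=\boldsymbol\pi+g\mathbf a$. The Dirac equation takes the light-front form [11]

$$i\partial_+\chi=\Big[\Pi^*\frac1{2p^+}\Pi-g(A^-+a^-)\Big]\chi .\tag{1}$$

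The linearized Yang–Mills equation is $D^2a^\nu-D^\nu(D\cdot a)-2[D^\mu,D^\nu]a_\mu=0$. Since $a^+=0$ and $[D^\mu,D^+]=0$, its plus component gives $D\cdot a=0$, and the transverse components close. In the adjoint representation,

$$p^+a^-=\boldsymbol\pi\cdot\mathbf a,\qquad 2p^+(i\partial_++gA^-)\,a=\big(\boldsymbol\pi^2-2i[\pi^1,\pi^2]\big)a .\tag{2}$$

We define two correlators at equal $\tau$ in the presence of the target. They are matrices in color:

$$\langle\rho|\chi_i^\dagger(z_1)\chi_k(z_2)|0\rangle=\frac{f_\rho q^+}2\int_0^1\!dy\,e^{iq^+(yz_1^-+\bar yz_2^-)}F_{ki},$$

$$\langle\rho|\chi_i^\dagger(z_1)\,g a^b(z_3)\,\chi_k(z_2)|0\rangle=\frac{f_\rho q^+}2\int[dx]\,e^{iq^+\sum x_jz_j^-}G^b_{ki}.$$

Here $[dx]=dx_1dx_2dx_3\,\delta(1-\sum x_j)$, and the labels 1, 2, 3 denote the quark, the antiquark and the gluon. In two-parton expressions $(x_1,x_2)=(y,\bar y)$.

**Twist expansion.** After the target, at $\tau\le0$, these are vacuum-to-meson matrix elements. We expand them in the hadronic scale at fixed $Q$, $\ell$ and target field. Each field and each transverse derivative carries one unit of twist. Up to twist 3 the chiral-even operators are therefore $\chi^\dagger\chi$, with $J_z=0$, and $\chi^\dagger\nabla\chi$ and $\chi^\dagger\mathbf a\chi$, with $J_z=\pm1$. Writing $\mathbf b=\sum x_j\mathbf z_j$ and $z_{jl}=z_j-z_l$, we have at $\tau=0$

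$$\begin{aligned}\lambda_\rho=0:&\quad F=e^{-i\boldsymbol\Delta\cdot\mathbf b}\,\frac{\varphi(y)}{N_c},\qquad G=0,\\ \lambda_\rho=1:&\quad F=\sqrt2\,m_\rho e^{-i\boldsymbol\Delta\cdot\mathbf b}\,\frac{z_{12}^*}{2i}\,\frac{\xi(y)}{N_c},\qquad G^b=\sqrt2\,m_\rho e^{-i\boldsymbol\Delta\cdot\mathbf b}\,\frac{\eta(x)\,t^b}{N_cC_F}.\end{aligned}\tag{3}$$

The case $\lambda_\rho=-1$ follows by reflection. With a choice of phase for the meson state, the DAs of [3] are related to ours by

$$\varphi=\varphi_1,\qquad \xi=-(\varphi_1^T+\varphi_A^T),\qquad \eta=-S(x_1,\bar x_2).$$

Eqs. (14)–(25) of [3] express $\xi$ through the independent DAs. In the Wandzura–Wilczek (WW) approximation, $\eta=0$ and $\xi=\bar y\int_0^ydu\,\varphi(u)/\bar u$.

**Evolution through the target.** The equations of motion couple a correlator only to correlators with at least as many fields, because lowering the number of fields requires a loop. Correlators with four or more fields vanish at $\tau=0$ to our accuracy, so they vanish for all $\tau$. The same holds for $\chi^\dagger a^*\chi$ when $\lambda_\rho=1$, since (2) does not mix $a$ with $a^*$. Hence $F$ and $G$ obey a closed system.

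Let $T_j^b$ be the color generator of parton $j$. It acts as $\chi^\dagger\to\chi^\dagger t^b$, $\chi\to-t^b\chi$ and $a\to-[t^b,a]$. Define $\boldsymbol\pi_j=i\nabla_j+g\mathbf A^b(\mathbf z_j)T^b_j$ and $\mathbf v_j=\boldsymbol\pi_j/x_j$. Then (1) and (2) give

$$i\partial_\tau G=(h_1+h_2+h_3)G,\qquad i\partial_\tau F=(h_1+h_2)F+\mathcal VG,\tag{4}$$

$$h_j=\frac{\boldsymbol\pi_j^2-2i\lambda_j[\pi_j^1,\pi_j^2]}{x_j}-2q^+gA^{-b}(\mathbf z_j)T_j^b,\qquad(\lambda_1,\lambda_2,\lambda_3)=(\tfrac12,-\tfrac12,1),$$

$$\mathcal VG=\int[dx]\Big\{\delta(y-\bar x_2)\big[(v_1^*-v_3^*)G^b\big]_{z_3=z_1}t^b-\delta(y-x_1)\frac{x_2}{\bar x_1}\,t^b\big[(v_2^*-v_3^*)G^b\big]_{z_3=z_2}\Big\}.\tag{5}$$

To obtain (5), take the part of (1) linear in $a$, namely $\pi^*(2p^+)^{-1}ga-ga^-$. By (2), $a^-=v_3^*a/2q^+$. On $\chi^\dagger$, the operator $\pi^*(2p^+)^{-1}$ gives $v_1^*/2q^+$. On $a\chi$ it gives $(\pi_2^*+\pi_3^*)/(2q^+\bar x_1)$, and this term enters with the opposite sign. Finally, $(\pi_2+\pi_3)/\bar x_1-v_3=(x_2/\bar x_1)(v_2-v_3)$.

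If $\mathcal G_2$ and $\mathcal G_3$ are the time-ordered exponentials of $-i(h_1+h_2)$ and $-i(h_1+h_2+h_3)$, the solution is

$$G(\tau)=\mathcal G_3(\tau,0)G(0),\qquad F(\tau)=\mathcal G_2(\tau,0)F(0)-i\int_0^\tau d\tau'\,\mathcal G_2(\tau,\tau')\,\mathcal V\,G(\tau').\tag{6}$$

Without the target, (3) solves (4) up to the phase $e^{-i\boldsymbol\Delta^2\tau}$: the function $z_{12}^*$ is harmonic and all the velocities in $G$ are equal. The result is therefore independent of where, behind the target, the twist expansion is made.

**Photon vertex.** We add the photon field to (1). For the polarizations $(1,\pm i)/\sqrt2$ the couplings are $\sqrt2\,e_q\chi^\dagger(2p^+)^{-1}\Pi\chi$ and $\sqrt2\,e_q\chi^\dagger\Pi^*(2p^+)^{-1}\chi$. For a longitudinal photon, current conservation reduces the coupling to $-e_q(Q/q^+)\chi^\dagger\chi$. The matrix elements of these operators are $-e_qf_\rho J_{\lambda_\gamma}/2$, where all $\mathbf z_j$ are set equal to $\mathbf z$ and

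$$J_0=Q\!\int\! dy\,{\rm tr}F,\qquad J_{-1}=-\frac1{\sqrt2}\!\int\!\frac{dy}{y}\,{\rm tr}\,\pi_1^*F,$$

$$J_{1}=\frac1{\sqrt2}\Big[-\!\int\!\frac{dy}{\bar y}\,{\rm tr}\,\pi_2F+\!\int\!\frac{[dx]}{\bar x_1}\,{\rm tr}\,t^bG^b\Big].\tag{7}$$

In the vacuum, $J_1$ is fixed by the local current that defines $f_\rho$. This gives the normalization

$$\int dy\,\frac{\xi}{\bar y}+\int[dx]\,\frac{\eta}{\bar x_1}=1.\tag{8}$$

Let $J^{\rm free}$ be (7) without the target. Its integral over all times vanishes for a spacelike photon, and $J=J^{\rm free}$ for $\tau<0$. The left-handed quarks are related to the right-handed ones by charge conjugation. The $S$-matrix element is thus $-4\pi q^+\delta(q^+-p_\rho^+)\,e_qf_\rho\,T$, with $e_q=e/\sqrt2$ for the $\rho^0$ and

$$\boxed{\;T=\tfrac12\big(T^R[A]+T^R[-A^{\mathsf T}]\big),\qquad T^R_{\lambda_\rho\lambda_\gamma}=i\int_0^\infty\! d\tau\,e^{-i(Q^2-i0)\tau}\!\int\! d^2\mathbf z\,\big(J^{\rm free}_{\lambda_\gamma}-J_{\lambda_\gamma}\big).\;}\tag{9}$$

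Eqs. (3)–(7) and (9) are our main result. They give every helicity amplitude up to twist 3, at any $\boldsymbol\Delta$. They include photon splitting and gluon emission inside the target, transverse motion of the three partons, and the chromomagnetic couplings. No expansion in $\ell$ or in the field has been made.

## 2 Dipole representation of the amplitudes at finite thickness up to twist 3

We now take $\mathbf A=0$ and a centered Gaussian ensemble that is local in time [12],

$$(2q^+g)^2\big\langle A^{-a}(\tau,\mathbf z_j)A^{-b}(\tau',\mathbf z_l)\big\rangle=\delta^{ab}\delta(\tau-\tau')\,\Gamma_{jl}(\tau).$$

The ensemble is invariant under charge conjugation, so the coherent amplitude is $\langle T^R\rangle$. Since $F(\tau)$ and $G(\tau)$ depend only on the field at smaller $\tau$, averaging (4) replaces the $A^-$ terms by $-\frac i2\sum_{j,l}T_j\cdot T_l\,\Gamma_{jl}$.

There is a single color singlet in $q\bar q$ and a single one in $q\bar qg$. Hence $\langle F\rangle\propto1$ and $\langle G^b\rangle\propto t^b$. On a singlet $\sum_jT_j=0$, so

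$$\frac12\sum_{j,l}T_j\cdot T_l\,\Gamma_{jl}=-\sum_{j<l}\frac{T_j\cdot T_l}{C_F}\,U_{jl},\qquad U_{jl}=\frac{C_F}2(\Gamma_{jj}+\Gamma_{ll}-2\Gamma_{jl}).$$

The function $U_{12}$ is the absorption rate of a dipole. For three partons, $T_1\cdot T_3=T_2\cdot T_3=-N_c/2$ and $T_1\cdot T_2=1/2N_c$. From here on $F$ and $G$ stand for ${\rm tr}\langle F\rangle$ and ${\rm tr}\,t^b\langle G^b\rangle$. With $\mathbf p_j=i\nabla_j$ and $c=N_c^2/(N_c^2-1)$, they satisfy

$$\begin{aligned}i\partial_\tau G&=\Big[\sum_{j=1}^3\frac{\mathbf p_j^2}{x_j}-ic\,(U_{13}+U_{32})+i(c-1)U_{12}\Big]G,\\ i\partial_\tau F&=\Big[\frac{\mathbf p_1^2}{y}+\frac{\mathbf p_2^2}{\bar y}-iU_{12}\Big]F+\mathcal VG,\end{aligned}\tag{10}$$

where the color matrices are dropped from $\mathcal V$. The three-parton rate is the one known from [13] and from medium-induced radiation [14]. Eq. (10) shows that the full twist-3 amplitudes depend on the target only through $U$. This extends the dipole representation of [4,5] to any thickness and any number of scatterings, at finite $N_c$.

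**Absence of end-point singularities.** An expansion in $\ell$ would bring a factor $1/x_j$ with each kinetic term, so convergence at the end points has to be proved. Write

$$U_{12}(\tau)=\int d^2\mathbf l\int d\Sigma_{\tau,\mathbf l}(\mathbf k)\,e^{-i\mathbf l\cdot(\mathbf z_1+\mathbf z_2)/2-i\mathbf k\cdot\mathbf z_{12}},\qquad \omega(\tau,\mathbf l)=\int|d\Sigma_{\tau,\mathbf l}|\Big(1+\frac{|\mathbf l|+|\mathbf k|}Q\Big),$$

and assume

$$N_1=\int d\tau\,d^2\mathbf l\;\omega<\infty,\qquad N_\infty=\int d\tau\,\sup_{\mathbf l}\omega<\infty .\tag{11}$$

This holds for a smooth, rapidly decreasing nuclear density multiplied by a Gaussian-saturating or a screened Coulomb dipole cross section.

*Under (11), the expansion of every helicity amplitude in powers of $U$ converges absolutely, for all $\ell$ and $\boldsymbol\Delta$. The coefficients of $\varphi$ and $\xi$ are $O((y\bar y)^{-3/2})$, and the coefficient of $\eta$ is $O((x_1x_2x_3)^{-3/2})$.*

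The convolutions therefore converge whenever $\varphi,\xi=O((y\bar y)^a)$ and $\eta=O((x_1x_2x_3)^a)$ with $a>1/2$. The standard DAs [3,7] have $a=1$.

To prove the statement, note that the term of order zero cancels $J^{\rm free}$. A term of order $n\ge1$ is a superposition of plane waves that receive kicks at times $\tau_1<\dots<\tau_n<\ell$. Between kicks they acquire pure phases. No parton receives more than $k_{\rm tot}=\sum_i(|\mathbf l_i|+|\mathbf k_i|)$ in total. The $\mathbf z$ integral sets the total transverse momentum to zero after the last kick.

(i) *Photon vertex.* Put $\mu=y\bar y$ and $\mathbf P=\mathbf p_1=-\mathbf p_2$ at the vertex. The integral over its time gives $R=(Q^2+\mathbf P^2/\mu)^{-1}$. Up to a factor $1/\sqrt2$, the vertex itself is $V=Q$, $P/\bar y$ or $-P^*/y$. From $R\le Q^{-2}$, $|P|R\le\sqrt\mu/2Q$ and $\mu\le1/4$ we get

$$|VR|\le\frac1{2Q\sqrt\mu},\qquad|\partial_P(VR)|\le\frac1{\mu Q^2}.$$

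The first inequality bounds the coefficient of $\varphi$.

(ii) *The DA $\xi$.* We use $z_{12}^*/2i=\partial_p\,e^{-i\mathbf p\cdot\mathbf z_{12}}|_{p=0}$. The derivative acts either on $VR$ or on the phase. The derivative of the phase is $\int_0^{\tau_n}(v_1^*-v_2^*)d\tau$, of modulus at most $\ell k_{\rm tot}/\mu$. The term is thus bounded by $1/(\mu Q^2)+\ell k_{\rm tot}/(2Q\mu^{3/2})$.

(iii) *The DA $\eta$.* Let $R_3=(Q^2+\sum\mathbf p_j^2/x_j)^{-1}$ and $\mu_j=x_jx_3/(x_j+x_3)$ for $j=1,2$. The last term of $J_1$ is bounded by $1/(\bar x_1Q^2)$. The other terms contain $VR$ and one emission vertex at a time $\tau'$.

- The range $\tau'<\tau_n$ contributes at most $\ell k_{\rm tot}/\mu_j$, because $|v_j-v_3|\le k_{\rm tot}/\mu_j$.
- The range $\tau'>\tau_n$ gives $|v_j-v_3|R_3\le1/(2Q\sqrt{\mu_j})$, because $\sum\mathbf p_i^2/x_i\ge\mu_j|v_j-v_3|^2$.

Here $\mu\ge x_1x_2$ and $\mu_j\ge x_1x_2x_3$, which gives the stated power.

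(iv) *Summation.* Each bound is at most linear in $k_{\rm tot}$, and $1+k_{\rm tot}/Q\le\prod_i[1+(|\mathbf l_i|+|\mathbf k_i|)/Q]$. Each kick has a total color weight of at most $3c-1\le3$. Momentum conservation fixes $\mathbf l_n$. The integrals over the kicks are then bounded by a constant times $3^nN_\infty N_1^{n-1}/(n-1)!$, which is summable. This completes the proof.

The bounds are uniform when the target is compressed, $U=\ell^{-1}u(\tau/\ell)$ with $\ell\to0$. By dominated convergence, the shockwave limit commutes with the convolutions.

## 3 Thin target and single scattering: comparison with the known impact factors

**Thin target.** Let $\mathbf A=0$ and $\ell\to0$ at fixed Wilson lines $V_j=V(\mathbf z_j)$. Crossing the target multiplies the traces of (3) by

$$S_2=\frac{{\rm tr}\,V_1V_2^\dagger}{N_c},\qquad S_3=\frac{{\rm tr}(V_1V_3^\dagger)\,{\rm tr}(V_3V_2^\dagger)-N_c^{-1}{\rm tr}\,V_1V_2^\dagger}{N_c^2-1}.$$

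The remaining evolution is free, and we do the time integrals on plane waves. For two partons, $J_1$ gives $PR/\bar y$. For three partons, the nested integral in (6) gives minus the product of two energy denominators. With $R_j=(Q^2+\mathbf p_j^2/x_j\bar x_j)^{-1}$ for $j=1,2$, the three-parton kernel of $T_{11}$ is

$$\mathcal K=R_3\Big[\frac1{\bar x_1}+v_2(v_1^*-v_3^*)R_2+\frac{x_1x_2}{\bar x_1^2}\,v_1(v_2^*-v_3^*)R_1\Big].\tag{12}$$

The Fourier transform of $R_3$ is $x_1x_2x_3\,QK_1(QX)/4\pi^2X$, where $X^2=\sum_{j<l}x_jx_l\mathbf z_{jl}^2$. For the second term we write

$$R_2R_3=\int_0^\infty\! du\int_0^u\!du'\,e^{-u/R_2-u'\mu_1|v_1-v_3|^2}.$$

The momentum integrals are Gaussian and the $u'$ integral is elementary. The result is the transform of $R_3$ multiplied by $\bar x_2(b-z_2)/(x_1x_3z_{13})$. The third term follows by exchanging 1 and 2. Using $\bar x_1\bar x_2=x_3+x_1x_2$, the three terms combine into a square:

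$$\frac1{\bar x_1}+\frac{\bar x_2(b-z_2)}{x_1x_3z_{13}}+\frac{x_1(b-z_1)}{\bar x_1x_3z_{23}}=\frac{(b-z_2)^2}{x_1x_3\,z_{13}z_{32}}.$$

With $\epsilon=Q\sqrt{y\bar y}$ and $r=|z_{12}|$, we obtain

$$\begin{aligned}\frac{T^R_{11}}{m_\rho}={}&\int dy\,y\,\xi\int d^2\mathbf z_1d^2\mathbf z_2\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\,\frac{\epsilon rK_1(\epsilon r)}{4\pi}(1-S_2)\\&+\int[dx]\,x_2\,\eta\int\prod_{j=1}^3d^2\mathbf z_j\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\,\frac{(b-z_2)^2}{z_{13}z_{32}}\,\frac{QK_1(QX)}{4\pi^2X}(1-S_3).\end{aligned}\tag{13}$$

The first line is the dipole formula of [4,7]. The second contains the Wilson-line operator of [6], multiplied by one helicity component of the $q\bar qg$ photon wave function [15].

**Single scattering.** Take a transversely uniform target, $U=n(\tau)\int d\Sigma(\mathbf k)(1-e^{i\mathbf k\cdot\mathbf r})$, with amplitudes defined per unit area. At first order in $U$ the data (3) are unchanged until the scattering time, so the thickness enters only through $\tilde n=\int d\tau\,n(\tau)e^{-iQ^2\tau}$. With $\alpha=\mathbf k^2/Q^2$,

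$$T_{00}=\frac{\tilde n}Q\int d\Sigma\int dy\,\frac{\varphi\,\alpha}{\alpha+y\bar y},\qquad T_{11}=\frac{\tilde n\,m_\rho}{Q^2}\int d\Sigma\Big[\int dy\,\frac\xi{\bar y}\,\frac{\alpha(\alpha+2y\bar y)}{(\alpha+y\bar y)^2}+\int[dx]\,\eta\,\Phi\Big],\tag{14}$$

$$\Phi=\frac{c+1}{\bar x_1}-c\,(\mathcal K_{13}+\mathcal K_{23})+(c-1)\mathcal K_{12}.$$

Here $\mathcal K_{jl}$ is $Q^2\mathcal K$ evaluated at $\mathbf p_j=-\mathbf p_l=\mathbf k$. From (12),

$$\mathcal K_{13}=\frac{x_1}{\alpha+x_1\bar x_1},\qquad\mathcal K_{23}=\frac{x_2x_3}{\alpha\bar x_1+x_2x_3}\Big[\frac1{\bar x_1}+\frac{\alpha\bar x_2}{x_3(\alpha+x_2\bar x_2)}\Big],$$

$$\mathcal K_{12}=\frac{x_1x_2}{\alpha\bar x_3+x_1x_2}\Big[\frac{\alpha+x_1}{\alpha+x_1\bar x_1}-\frac{\alpha\bar x_2}{x_1(\alpha+x_2\bar x_2)}\Big].$$

We compare this with the impact factor in Eq. (38) of [3], using $2c=N_c/C_F$ and $M(y_1,y_2)=-S(\bar y_2,\bar y_1)$.

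- The terms of $2\Phi$ with the denominator $\alpha+x_2\bar x_2$ are the coefficient of $M$ there, with quark and antiquark exchanged.
- The other terms are the bracket multiplying $S$, by the identity $x_2(\alpha+x_1)=\alpha\bar x_3+x_1x_2-\alpha x_1$.
- The two-parton terms agree because $y\xi(y)+\bar y\xi(\bar y)=-[(y-\bar y)\varphi_1^T+\varphi_A^T]$.

The normalization relative to $T_{00}$ also agrees. We thus recover the complete impact factor underlying [5]. Eq. (14) further shows that the thickness cancels in $T_{11}/T_{00}$ for a single scattering. It does not cancel in general, as we show next.

## 4 Ratio of helicity amplitudes in the harmonic approximation

For a transversely uniform target with $U=\kappa(\tau)\,r^2$ and $\boldsymbol\Delta=0$, the system (10) can be solved by Gaussians, following the oscillator method of [14]. This unbounded $U$ lies outside the class (11).

Let $D''=4i\kappa D/\mu$. Substitution shows that the homogeneous two-parton equation has the solutions

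$$\frac1D\,e^{i\mu r^2D'/4D}\qquad\text{and}\qquad\frac{z_{12}^*}{D^2}\,e^{i\mu r^2D'/4D}.\tag{15}$$

We denote by $D_y$ the solution with $D(0)=1$ and $D'(0)=0$.

For three partons we use $\mathbf u=(\mathbf z_{13},\mathbf z_{23})$. The kinetic energy is $\mathbf p^{\mathsf T}\mathsf M^{-1}\mathbf p$ and the absorption rate is $\kappa\,\mathbf u^{\mathsf T}\mathsf C\,\mathbf u$, where

$$\mathsf M=\begin{pmatrix}x_1\bar x_1&-x_1x_2\\-x_1x_2&x_2\bar x_2\end{pmatrix},\qquad\mathsf C=\begin{pmatrix}1&c-1\\c-1&1\end{pmatrix}.$$

Let $\mathsf D''=4i\kappa\,\mathsf M^{-1}\mathsf C\,\mathsf D$ with $\mathsf D(0)=1$ and $\mathsf D'(0)=0$, and put $\mathsf W=\mathsf D'\mathsf D^{-1}$. Then $\mathsf W'+\mathsf W^2=4i\kappa\,\mathsf M^{-1}\mathsf C$ and $(\ln\det\mathsf D)'={\rm tr}\,\mathsf W$. These are the conditions for

$$G=\sqrt2\,m_\rho\,\eta\,\frac{\exp(\tfrac i4\mathbf u^{\mathsf T}\mathsf{MW}\mathbf u)}{\det\mathsf D}$$

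to solve (10).

The relative velocities act on it as $(\mathbf v_j-\mathbf v_3)G=-\frac12(\mathsf W\mathbf u)_jG$. The two brackets in (5) therefore become $\frac12\mathsf W_{12}z_{12}^*G$ and $-\frac12\mathsf W_{21}z_{12}^*G$. Each is of the second type in (15). Its further evolution is described by a function $E_j(\tau,\tau')$, with $j=2$ and $j=1$ respectively, defined by

$$\partial_\tau^2E_j=\frac{4i\kappa}{x_j\bar x_j}E_j,\qquad E_j(\tau',\tau')=1,\qquad\partial_\tau E_j\big|_{\tau=\tau'}=\frac{(\mathsf{MW})_{jj}(\tau')}{x_j\bar x_j}.$$

Inserting these solutions in (7) gives $J_0=Q\int dy\,\varphi/D_y$ for $\lambda_\rho=0$ and, for $\lambda_\rho=1$,

$$\frac{J_1}{m_\rho}=\int\frac{dy\,\xi}{\bar y\,D_y^2}+\int[dx]\,\eta\left[\frac1{\bar x_1\det\mathsf D(\tau)}+\int_0^\tau\!\frac{d\tau'}{\det\mathsf D(\tau')}\Big(\frac{\mathsf W_{12}(\tau')}{x_2E_2^2}+\frac{x_2\mathsf W_{21}(\tau')}{\bar x_1^2E_1^2}\Big)\right].\tag{16}$$

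This holds for any density profile. For a uniform slab, $D_y$, $\mathsf D$ and $E_j$ are hyperbolic functions inside the target and linear functions outside, so the integrand is elementary. Note that the two-parton attenuation factor of $\rho_T$ is the square of that of $\rho_L$.

As an application, take a uniform slab with $\ell\sqrt\kappa\gg1$. Here $\kappa=\hat q\nu/2$, where $\hat q$ is the quark transport coefficient. Then $D_y=\cosh\Omega\tau$ with $\Omega^2=4i\kappa/y\bar y$. We expand $1/\cosh$ and $1-\tanh$ in exponentials, and define

$$\beta(w)=\sum_{n\ge0}\frac{(-1)^n}{n+w},\qquad w=\frac{iQ^2}{2\Omega}=\frac{e^{i\pi/4}Q^2}4\sqrt{\frac{y\bar y}\kappa}.$$

For $\ell\to\infty$, Eq. (9) gives

$$T_{00}=\frac1Q\int dy\,\varphi\,\big[1-2w\beta(\tfrac12+w)\big],\qquad T_{11}^{WW}=\frac{m_\rho}{Q^2}\int dy\,\frac\xi{\bar y}\,\big[1-2w+4w^2\beta(1+w)\big].\tag{17}$$

For the asymptotic DA, $\varphi=6y\bar y$ and $\xi/\bar y=3y^2$. The averages of $\sqrt{y\bar y}$ with these weights are $9\pi/64$ and $15\pi/128$. Since $\beta(1/2)=\pi/2$,

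$$\frac{T_{11}^{WW}}{T_{00}}=\frac{m_\rho}Q\left[1+\frac{3\pi(3\pi-5)}{256}\,e^{i\pi/4}\frac{Q^2}{\sqrt\kappa}+O\Big(\frac{Q^4}\kappa\Big)\right].\tag{18}$$

The shockwave approximation gives a different answer for the same target. There $S_2=e^{-\kappa\ell r^2}$, and the ratio is a real function of $Q^2/\hat qL$ times $m_\rho/Q$. By (8), it tends to the black-disk value $m_\rho/Q$ as $L$ grows.

In (17) and (18), by contrast, the ratio becomes independent of $L$. It is governed by the Landau–Pomeranchuk–Migdal scale $\sqrt{\hat q\nu}$ instead of the saturation scale, and it is complex. Multiplying the shockwave amplitudes by a common longitudinal form factor cannot reproduce this.

## 5 Conclusion

We have extended the twist-3 description of ρ-meson leptoproduction [2–7] from a thin target to a target of any thickness, for all helicities and with the three-parton DA included. For Gaussian targets satisfying (11), the dipole representation survives at finite $N_c$ and the amplitudes are free of end-point singularities. The known impact factor is recovered, and the harmonic solution shows that multiple scattering makes $T_{11}/T_{00}$ depend on the coherence length in both modulus and phase.

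The calculation is at tree level. It does not include quark background fields, the $x^-$ dependence of the target, or small-$x$ evolution. End-point finiteness has been proved only for the ensembles of Section 2, and no comparison with data has been made. A natural continuation is to integrate (10) with a fitted dipole cross section, in order to quantify the finite-thickness effects on the predictions of [7] for the Electron-Ion Collider.
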